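\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sse}{\subseteq}
\newcommand{\es}{\emptyset}
\newcommand{\dt}{\delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\load}{\operatorname{load}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\efts}{\ensuremath{k\text{-}\mathsf{EFTS}}}
\newcommand{\nfts}{\ensuremath{k\text{-}\mathsf{NFTS}}}
\newcommand{\defts}{\ensuremath{\mathsf{Dir}\text{-}k\text{-}\mathsf{EFTS}}}
\newcommand{\dnfts}{\ensuremath{\mathsf{Dir}\text{-}k\text{-}\mathsf{NFTS}}}
\newcommand{\dcr}{\ensuremath{\mathsf{Dir}\text{-}\mathsf{CR}\text{-}f\text{-}\mathsf{NDP}}}

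\title{Nearly Tight Guarantees for Relative Network Design\\ in Digraphs and under Node Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In relative network design we are given a graph $G$ with edge costs and an integer $k$. We seek a cheapest subgraph $H$ such that, after any set of fewer than $k$ faults, every pair of nodes joined by a path in $G$ is still joined by a path in $H$. For edge faults in undirected graphs this problem has a $2$-approximation, just like its classical counterpart in which $G$ is assumed to be $k$-edge-connected. Kumar, Nan, and Swamy showed that the same holds for every weakly-supermodular cut requirement.

We determine the approximability of the other three settings (node faults in undirected graphs, and arc or node faults in digraphs) up to a factor $O((\log\log n)^2)$. Their classical counterparts all have constant-factor approximations, but we show that \emph{the relative problems have a logarithmic approximation threshold}. We give deterministic $O(\log n)$-approximation algorithms for all $k$. We also show that there is no constant-factor approximation unless $\mathsf{NP}\sse\mathsf{BPP}$, and no $o(\log n/(\log\log n)^2)$-approximation unless $\mathsf{NP}$ has randomized subexponential-time algorithms.

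The algorithm handles the cut-relative version of any crossing-supermodular requirement. It rests on a structure theorem showing that only ``rectangular'' cuts matter. The lower bounds also apply to the standard $k$-$(S,T)$-connectivity problem, even when connectivity has to be increased by only one.
\end{abstract}

\section{Introduction}\label{intro}

In the classical \emph{$k$-connected spanning subgraph problem}, the input is a graph $G=(V,E)$ with $n$ nodes and nonnegative edge costs $\{c_e\}_{e\in E}$. The task is to buy a cheapest $H\sse E$ that stays connected (strongly connected, if $G$ is directed) whenever fewer than $k$ elements fail. The graph may be undirected or directed, and the failing elements may be edges or nodes. All four versions have constant-factor approximations: the factor is $2$ for edge faults~\cite{KV94,MT04}, and Belgi and Nutov~\cite{BN26} recently obtained constant factors for node faults.

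These problems make sense only if $G$ is itself $k$-connected, so one weak spot in $G$ makes the whole instance infeasible. Dinitz, Koranteng, and Kortsarz~\cite{DKK22} proposed to ask instead that $H$ tolerate faults as well as $G$ does.

\begin{definition}\label{def:fts}
A set $H\sse E$ is \emph{$k$-fault-tolerant relative to $G$} if, for every fault-set $F$ with $|F|<k$ and all surviving nodes $s,t$,
\[
G-F\text{ has an $s$-$t$ path}\quad\Longrightarrow\quad H-F\text{ has an $s$-$t$ path}.
\]
The problem of finding a cheapest such $H$ in an undirected graph is called \efts{} if fault-sets consist of edges, and \nfts{} if they consist of nodes. The corresponding problems in digraphs are \defts{} and \dnfts.
\end{definition}

Dinitz et al.~\cite{DKK22} gave a $2$-approximation for \efts. Kumar, Nan, and Swamy~\cite{KNS25} placed this result in a general framework. For a cut-requirement function $f$, their \emph{cut-relative} problem asks for $\min\{f(S),|\dt_G(S)|\}$ edges across every cut $S$. They proved that, for weakly-supermodular $f$, this problem decomposes into classical ones, to which Jain's $2$-approximation~\cite{Jain01} applies. So for undirected edge faults, passing to the relative problem loses nothing in the approximation guarantee. We ask whether this is also true in the other three settings.

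We approach all three through the directed version of the framework of~\cite{KNS25}. In a digraph, let $\dt_H(S)$ be the set of arcs of $H$ leaving $S$. The problem \dcr{} asks for a cheapest $H\sse E$ such that
\[
|\dt_H(S)|\ \geq\ \min\bigl\{f(S),|\dt_G(S)|\bigr\}\qquad\text{for all }\es\neq S\subsetneq V,
\]
where $f$ is crossing supermodular.

\paragraph*{Modeling power.}
The constant function $f\equiv k$ gives \defts. Equivalently, $H$ must preserve the arc-connectivity of every ordered pair up to the threshold $k$. For $k=1$ this is the minimum-cost equivalent digraph problem. Both node-fault problems reduce to \defts{} (Lemma~\ref{lem:split}). Other choices of $f$ give the cut-relative versions of single-source and single-pair connectivity.

\subsection{Our contributions}

We show that the answer to the above question is no in all three settings, and we determine the loss almost exactly.

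\begin{center}
\begin{tabular}{l|c|c|c}
faults & classical ratio & relative ratio & relative hardness\\ \hline
edges, undirected & $2$ & $2$ \cite{DKK22,KNS25} & APX-hard\\
arcs, directed & $2$ & $1+\ln n$ & $\Omega(\log n/(\log\log n)^2)$\\
nodes, directed & $12$ \cite{BN26} & $1+\ln n$ & $\Omega(\log n/(\log\log n)^2)$\\
nodes, undirected & $23$ \cite{BN26} & $2(1+\ln n)$ & $\Omega(\log n/(\log\log n)^2)$
\end{tabular}
\end{center}

The upper bounds follow from an \emph{LP-relative $(1+\ln n)$-approximation for \dcr} (Theorem~\ref{thm:alg}). The guarantee does not depend on the size of the requirements.

The lower bounds are stated in Theorem~\ref{thm:hard}. The one in the table assumes that $\mathsf{NP}$ has no randomized subexponential-time algorithms. Under weaker assumptions we rule out the factor $\log^{1-\epsilon}n$, and all constant factors. Unconditionally, the natural LP for \defts{} has integrality gap $\Omega(\log n/\log\log n)$, on instances where the gap is also $\Omega(k^{1/3})$ (Theorem~\ref{thm:gap}).

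The hardness result also applies to a classical problem. In \emph{standard $k$-$(S,T)$-connectivity}~\cite{CL13}, all arcs of positive cost go from $S$ to $T$, and we need $k$ arc-disjoint paths from every node of $S$ to every node of $T$. This is the weighted form of an augmentation problem of Frank and Jord\'an~\cite{FJ95}. It contains the $k$-node-connected spanning subgraph problem, and Cheriyan and Laekhanukit~\cite{CL13} gave an $O(\log k\log n)$-approximation for it. Our lower bounds show that the constant factor of~\cite{BN26} cannot be extended to it.

We do not improve the factor $2$ for undirected edge faults. Our reductions are randomized, and they leave a gap of order $(\log\log n)^2$.

\paragraph*{Technical contributions and overview.}
Call a cut $S$ \emph{small} if $|\dt_G(S)|<f(S)$. In an undirected graph every edge across a small cut must be bought, which is what allows the instance to be split in~\cite{KNS25}. In a digraph only the arcs \emph{leaving} a small cut are forced. The entering arcs remain optional and tie the two sides together.

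We therefore keep the graph whole and discard constraints instead. Call an ordered pair of nodes \emph{safe} if no small cut separates it. We show that it suffices to satisfy the cuts whose separated safe pairs form a Cartesian product $A\times B$ (Theorem~\ref{thm:rect}). Two such \emph{rectangular} cuts can be uncrossed whenever their rectangles meet.

The algorithm maintains a set $R$ of nodes that meets the side $A$ of every unsatisfied rectangular cut. The cuts for which $A\cap R=\{w\}$ can be satisfied optimally in polynomial time, after which $w$ can be removed from $R$. The main step, Lemma~\ref{lem:sum}, says that these $|R|$ optimal values \emph{add up} to at most the LP value, although the subproblems may compete for the same arcs. We prove it by merging their dual solutions. Always removing the cheapest node then gives a harmonic sum.

For the lower bound we use a covering problem on a grid $\Omega^d$. Each axis-parallel line has its own digraph, whose arcs are the points of the line, and we must choose points that contain a cycle through the root of every such digraph. Each point takes part in $d$ of these constraints. We encode all of them in one \defts{} instance by arranging the tails of the costly arcs in a tree of suffixes and their heads in a tree of prefixes. We then give each line an independent random sample of the tests of a two-prover game. If the game is satisfiable, one sparse set of points serves all $d$ directions. Otherwise, a counting argument shows that there are too few sparse sets for any of them to pass all the samples, and the cost grows by a factor $\Omega(d)$.

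\paragraph*{Other related work.}
Relative network design with general demands under undirected edge faults is studied in~\cite{DKK22,DKKN23,CJ23,KNS25}. There is a large literature on the worst-case \emph{size} of fault-tolerant subgraphs; see, e.g.,~\cite{NI92,BCR18,HSW25}. Logarithmic hardness is known for a different, single-source problem of preserving bounded flows under faults~\cite{BCDW24}.

Our rectangles are set-pairs in the sense of Frank and Jord\'an~\cite{FJ95}. Logarithmic guarantees for raising connectivity by one in that framework come from the halo-set method~\cite{FL12,Nutov14,CL13}; repeating it costs a further factor $\log k$, which Lemma~\ref{lem:sum} avoids. The integrality proof in Lemma~\ref{lem:int} is the standard argument of Edmonds and Giles~\cite{EG77} and Frank~\cite{Frank79}. Eliminating terminals after bounding the sum of their individual connection costs is a scheme used for single-sink node connectivity~\cite{CK08,CKo08}.

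The two-prover game that we use, and the partition of its answers into perfect strategies, are due to Feige, Halld\'orsson, Kortsarz, and Srinivasan~\cite{FHKS02}. The two opposed trees resemble the dyadic rectangles in the $\epsilon$-net lower bound of Pach and Tardos~\cite{PT13}. Combining a PCP with independent random choices and a union bound over solutions is a known method in network-design hardness; see, e.g., Andrews~\cite{Andrews04}.

\section{Preliminaries and notation}\label{prelim}

Parallel arcs are allowed in the arc-fault problems. Graphs in the node-fault problems are simple. Costs are rational, and after scaling we assume that they are integers. A \emph{cut} is a set $\es\neq S\subsetneq V$. It \emph{separates} the ordered pair $(u,v)$ if $u\in S$ and $v\notin S$.

An integer-valued function $f$ on cuts is \emph{crossing supermodular} if
\[
f(S)+f(T)\leq f(S\cap T)+f(S\cup T)\qquad\text{whenever $S\cap T\neq\es$ and $S\cup T\neq V$.}
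\]
We assume that $f$ is given by a value oracle. Directed cut functions are submodular, so $f(S)-|\dt_J(S)|$ is also crossing supermodular for every $J\sse E$.

In the next lemma, ``disjoint'' means edge-disjoint for edge faults and internally node-disjoint for node faults.

\begin{lemma}\label{lem:menger}
In each problem of Definition~\ref{def:fts}, $H$ is feasible iff it contains $k$ disjoint $u$-$v$ paths for every $uv\in E\setminus H$. In particular, \defts{} is \dcr{} with $f\equiv k$.
\end{lemma}

\begin{proof}
If the paths exist, then every edge of a path in $G-F$ that is missing from $H$ can be replaced by a path in $H-F$. If they do not exist for some $uv\in E\setminus H$, then Menger's theorem gives a set $F$ of fewer than $k$ edges of $H$ (or nodes other than $u,v$) that meets all $u$-$v$ paths in $H$. The edge $uv$ survives in $G-F$, so $H$ is infeasible. For \defts, the condition says that $|\dt_H(S)|\geq k$ whenever $\dt_H(S)\neq\dt_G(S)$.
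\end{proof}

\begin{lemma}\label{lem:split}
An $n$-node instance of \dnfts{} reduces, with no loss in the approximation factor, to an instance of \defts{} in which at most $n$ nodes are tails of positive-cost arcs. The same holds for \nfts, with a loss of a factor $2$.
\end{lemma}

\begin{proof}
Replace each node $v$ by a zero-cost arc $v^-v^+$, and each arc $uv$ by an arc $u^+v^-$ of the same cost. We may assume that solutions contain all zero-cost arcs. Internally node-disjoint $u$-$v$ paths correspond to arc-disjoint $u^+$-$v^-$ paths, so the first claim follows from Lemma~\ref{lem:menger}.

For \nfts, first replace each edge by two opposite arcs of the same cost. Bidirecting a feasible undirected solution gives a feasible directed one of twice the cost. Forgetting the directions in a feasible directed solution gives a feasible undirected one.
\end{proof}

We use the following standard results; see~\cite{Schrijver03}.

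\begin{fact}\label{fact:std}
\begin{enumerate}[(a)]
\item Suppose the rows of a $0/1$ matrix are the nodes of a rooted forest, and the ones in each column form a contiguous part of a path towards a root. Then the matrix is totally unimodular.
\item A bounded linear system with integral right-hand side defines an integral polytope if its dual has an integral optimal solution for every integral objective~\cite{EG77}.
\item A submodular function can be minimized in polynomial time over the sets that contain some given nodes, avoid others, and separate no pair from a given list. A polynomial-time separation oracle for a rational polytope yields an optimal extreme point in polynomial time~\cite{GLS93}.
\end{enumerate}
\end{fact}

\subsection{LP-relaxation for \dcr}

We compare our solution with the optimal value $\LP$ of the following relaxation.
\begin{equation}\label{lp}\tag{LP}
\min\ \sum_{e\in E}c_ex_e\quad\text{s.t.}\quad x(\dt_G(S))\geq\min\bigl\{f(S),|\dt_G(S)|\bigr\}\ \text{ for all cuts $S$},\qquad x\in[0,1]^E.
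\end{equation}
Recall that $S$ is \emph{small} if $|\dt_G(S)|<f(S)$. Let $Z$ be the set of arcs that leave some small cut. Every feasible solution of~\eqref{lp} has $x_e=1$ for all $e\in Z$.

\section{Structure of feasible solutions: rectangular cuts}\label{structure}

\begin{definition}
An ordered pair of distinct nodes is \emph{safe} if no small cut separates it. For a cut $S$, let $\Pi(S)$ be the set of safe pairs that $S$ separates. Let $A(S)$ and $B(S)$ be the sets of first and second coordinates of the pairs in $\Pi(S)$. We call $S$ \emph{rectangular} if $\Pi(S)=A(S)\times B(S)\neq\es$.
\end{definition}

An arc $uv$ lies outside $Z$ iff $(u,v)$ is safe. A small cut has $\Pi(S)=\es$, so rectangular cuts are not small. The safe pairs, and hence $Z$, can be computed using Fact~\ref{fact:std}(c).

\begin{theorem}[Structure result]\label{thm:rect}
A set $H\sse E$ is feasible for \dcr{} iff $H\supseteq Z$ and $|\dt_H(S)|\geq f(S)$ for every rectangular cut $S$.
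\end{theorem}

\begin{proof}
The ``only if'' direction follows from the remarks above. For the converse, note that $\Pi(S)=\es$ implies $\dt_G(S)\sse Z\sse H$, so such cuts are satisfied. Put $h(S)=f(S)-|\dt_H(S)|$. We show that $h(S)\leq 0$ whenever $\Pi(S)\neq\es$, by induction on $|\Pi(S)|$.

If $S$ is rectangular, this is our assumption. Otherwise there are pairs $(u,v),(u',v')\in\Pi(S)$ such that $(u,v')$ is not safe. Let $M$ be a small cut separating $(u,v')$. Then
\[
(u,v)\in\Pi(S\cap M)\qquad\text{and}\qquad (u',v')\in\Pi(S\cup M).
\]
A pair separated by $S\cap M$ or by $S\cup M$ is separated by $S$ or by $M$. A pair separated by both $S\cap M$ and $S\cup M$ is separated by $M$. Since $\Pi(M)=\es$, the sets $\Pi(S\cap M)$ and $\Pi(S\cup M)$ are disjoint nonempty subsets of $\Pi(S)$. So the induction hypothesis applies to both, and
\[
h(S)+h(M)\leq h(S\cap M)+h(S\cup M)\leq 0 .
\]
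Since $M$ is small, $h(M)>0$. Hence $h(S)\leq 0$.
\end{proof}

The next lemma shows that rectangular cuts can be uncrossed and searched efficiently. For a safe pair $(u,v)$, let $\Lc(u,v)$ be the family of rectangular cuts that separate $(u,v)$. Put
\[
P_v=\{a:(a,v)\text{ is safe}\},\qquad Q_u=\{b:(u,b)\text{ is safe}\}.
\]

\begin{lemma}\label{lem:lattice}
Let $(u,v)$ be safe.
\begin{enumerate}[(a)]
\item Every $S\in\Lc(u,v)$ has $A(S)=P_v\cap S$ and $B(S)=Q_u\setminus S$.
\item A cut separating $(u,v)$ belongs to $\Lc(u,v)$ iff it separates no pair in the symmetric difference of $P_v\times Q_u$ and the set of safe pairs.
\item If $S,T\in\Lc(u,v)$, then $S\cap T$ and $S\cup T$ belong to $\Lc(u,v)$, and
\[
A(S\cap T)=A(S)\cap A(T),\quad A(S\cup T)=A(S)\cup A(T),\quad B(S\cup T)=B(S)\cap B(T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $v\in B(S)$ and $S$ is rectangular, so $a\in A(S)$ iff $(a,v)\in\Pi(S)$. The argument for $B(S)$ is symmetric. By (a), a cut $S$ separating $(u,v)$ is rectangular iff $\Pi(S)=(P_v\cap S)\times(Q_u\setminus S)$, which is (b). The condition in (b) is preserved under intersection and union, and the identities in (c) then follow from (a).
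\end{proof}

\section{Algorithmic implication: LP-relative $(1+\ln n)$-approximation}\label{algorithm}

The algorithm maintains a set $J\supseteq Z$ of purchased arcs and a set $R$ of nodes, called \emph{leaders}. Write
\[
E'=E\setminus J,\qquad g(S)=f(S)-|\dt_J(S)|.
\]
It preserves the following invariant:
\begin{equation}\label{inv}\tag{I}
g(S)\leq 0\quad\text{for every rectangular cut $S$ with $A(S)\cap R=\es$.}
\end{equation}
The ends of an arc in $E'$ form a safe pair. So an arc $ab\in E'$ leaves a cut $S$ iff $a\in A(S)$ and $b\in B(S)$.

For $w\in R$, let $\Rc_w$ be the family of rectangular cuts $S$ with $A(S)\cap R=\{w\}$. Let $\LP_w$ be the optimal value of
\begin{equation}\label{lpw}\tag{$\mathrm{LP}_w$}
\min\ \sum_{e\in E'}c_ez_e\quad\text{s.t.}\quad z(\dt_{E'}(S))\geq g(S)\ \text{ for all }S\in\Rc_w,\qquad z\in[0,1]^{E'}.
\end{equation}
The all-ones vector is feasible, because rectangular cuts are not small.

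\bigskip\hrule\smallskip\noindent
\textbf{Algorithm \textsc{Leader-Removal}.}
\begin{enumerate}[label=A\arabic*.]
\item Let $J$ consist of $Z$ and all zero-cost arcs. Let $R$ be the set of tails of the arcs in $E\setminus J$.
\item While $R\neq\es$, choose $w\in R$ minimizing $\LP_w$, add an optimal integral solution of~\eqref{lpw} to $J$, and remove $w$ from $R$.
\item Return $J$.
\end{enumerate}
\hrule\bigskip

For $y\in\mathbb R_+^{\Rc_w}$, let $\load_e(y)=\sum_{S:\,e\in\dt_{E'}(S)}y_S$, and write $t^+=\max\{t,0\}$. LP duality gives
\begin{equation}\label{dual}
\LP_w=\max_{y\geq 0}\ \Bigl[\ \sum_{S\in\Rc_w}g(S)y_S-\sum_{e\in E'}\bigl(\load_e(y)-c_e\bigr)^+\Bigr].
\end{equation}
Call $y$ \emph{nested} if any two cuts $S,T$ in its support with $B(S)\cap B(T)\neq\es$ satisfy $S\sse T$ or $T\sse S$.

\begin{lemma}\label{lem:int}
The maximum in~\eqref{dual} is attained by an integral nested $y$. The program~\eqref{lpw} has an integral optimal solution, which can be found in polynomial time.
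\end{lemma}

\begin{proof}
We prove the first claim for an arbitrary integral cost vector. Fix some optimal dual solution. Among the optimal solutions with the same value of $\sum_Sy_S$, choose $y$ maximizing $\sum_Sy_S|S|^2$.

Suppose that the support contains incomparable cuts $S,T$ with a node $b\in B(S)\cap B(T)$. Both lie in $\Lc(w,b)$, so $S\cap T$ and $S\cup T$ lie in $\Rc_w$ by Lemma~\ref{lem:lattice}(c). Move a small amount of weight from $S$ and $T$ to $S\cap T$ and $S\cup T$. No load increases, $\sum_Sg(S)y_S$ does not decrease, and $\sum_Sy_S|S|^2$ strictly increases. This is a contradiction, so $y$ is nested.

On the support of $y$, write $S\preceq T$ if $S\sse T$ and $B(S)\cap B(T)\neq\es$. By Lemma~\ref{lem:lattice}(a), this implies $B(T)\sse B(S)$. Hence $\preceq$ is a partial order in which the elements below any given element form a chain, so it defines a rooted forest. The support cuts left by an arc $ab\in E'$ all have $b$ in their $B$-sets, so they form a chain. Any cut between two of them is also left by $ab$. By Fact~\ref{fact:std}(a), the constraint matrix restricted to the support is totally unimodular. The dual restricted to this support thus has an integral optimal solution, which is nested.

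Fact~\ref{fact:std}(b) now shows that the polytope of~\eqref{lpw} is integral. To separate over it, consider each $v$ for which $(w,v)$ is safe. The members of $\Rc_w$ separating $(w,v)$ are the members of $\Lc(w,v)$ that avoid $(P_v\cap R)\setminus\{w\}$. By Lemma~\ref{lem:lattice}(b) and Fact~\ref{fact:std}(c), we can minimize $z(\dt_{E'}(S))-g(S)$ over them in polynomial time.
\end{proof}

\begin{lemma}[Merging the duals]\label{lem:sum}
Suppose that~\eqref{inv} holds, and let $x$ be feasible for~\eqref{lp}. Then
\[
\sum_{w\in R}\LP_w\ \leq\ \sum_{e\in E'}c_ex_e .
\]
\end{lemma}

\begin{proof}
For each $w\in R$, take an integral nested optimal solution $y^w$ of~\eqref{dual}. Make $y^w_S$ copies of each cut $S$, and call these copies \emph{$w$-pieces}. Put $L_e=\max_w\load_e(y^w)$.

A \emph{group} is a nonempty set of pieces such that
\begin{itemize}[nosep]
\item no two of them belong to the same leader;
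\item their $B$-sets have a common node; and
\item their $A$-sets form a connected hypergraph.
\end{itemize}
Every single piece is a group. We partition the pieces into groups greedily: among the groups formed by the remaining pieces, repeatedly remove one that maximizes the sum of the cardinalities of its pieces. Let $U_1,\dots,U_r$ be the unions of the chosen groups, in order.

\medskip\noindent\emph{Claim 1. If a group has pieces $S_1,\dots,S_t$ and union $U$, then $U$ is rectangular, $A(U)=\bigcup_iA(S_i)$, $B(U)=\bigcap_iB(S_i)$, and $g(U)\geq\sum_ig(S_i)$.}

Order the pieces so that each $A(S_i)$ with $i>1$ meets an earlier $A$-set. Let $b$ lie in all the $B$-sets. Suppose the claim holds for $W=S_1\cup\dots\cup S_{i-1}$, and choose $a\in A(W)\cap A(S_i)$. Then $W,S_i\in\Lc(a,b)$, so Lemma~\ref{lem:lattice}(c) gives the first three statements for $W\cup S_i$. It also shows that $W\cap S_i$ is rectangular with $A$-set $A(W)\cap A(S_i)$. This set contains no leader, because the pieces belong to distinct leaders. So $g(W\cap S_i)\leq 0$ by~\eqref{inv}, and supermodularity gives $g(W\cup S_i)\geq g(W)+g(S_i)$.

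\medskip\noindent\emph{Claim 2. Each arc $e=ab\in E'$ leaves at most $L_e$ of the cuts $U_1,\dots,U_r$.}

Consider the last group whose union is left by $e$. By Claim 1, it has a piece $S$ with $a\in A(S)$ and $b\in B(S)$. Say $S$ is a $w$-piece. We show that every earlier group whose union $U$ is left by $e$ also contains a $w$-piece left by $e$. This bounds the number of groups in question by $\load_e(y^w)$.

We have $a\in A(U)$, and $b$ lies in the $B$-set of every piece of the earlier group. The piece $S$ was still available when that group was chosen. If the group had no $w$-piece, adding $S$ would give a larger group. So it has a $w$-piece $S'$. Since $b\in B(S)\cap B(S')$ and $y^w$ is nested, $S$ and $S'$ are comparable. If $e$ does not leave $S'$, then $a\notin S'$, so $S'\subsetneq S$, and $A(S')\sse A(S)$ by Lemma~\ref{lem:lattice}(a). Replacing $S'$ by $S$ would then give a larger group. Hence $e$ leaves $S'$, proving the claim.

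\medskip
No $U_j$ is small, so $x(\dt_G(U_j))\geq f(U_j)$, and hence $x(\dt_{E'}(U_j))\geq g(U_j)$. The two claims give
\[
\sum_{w}\sum_Sg(S)y^w_S\ \leq\ \sum_jg(U_j)\ \leq\ \sum_{e\in E'}x_eL_e .
\]
Also $\sum_w(\load_e(y^w)-c_e)^+\geq(L_e-c_e)^+\geq x_e(L_e-c_e)$, since $0\leq x_e\leq1$. Substituting both bounds into the sum of~\eqref{dual} over $w$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:alg}
Suppose that at most $\tau\geq1$ nodes are tails of positive-cost arcs. Algorithm \textsc{Leader-Removal} runs in polynomial time and returns a feasible solution to \dcr{} of cost at most $(1+\ln\tau)\cdot\LP$.
\end{theorem}

\begin{proof}
After step A1, no arc of $E'$ leaves a rectangular cut $S$ with $A(S)\cap R=\es$. As $S$ is not small, $g(S)\leq0$. So~\eqref{inv} holds initially. Each iteration preserves it, because all cuts of $\Rc_w$ are satisfied before $w$ is removed. When $R=\es$, Theorem~\ref{thm:rect} shows that $J$ is feasible. The running time follows from Lemma~\ref{lem:int}.

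Apply Lemma~\ref{lem:sum} to an optimal solution of~\eqref{lp}. The iteration with $|R|=i$ costs at most $(\LP-c(Z))/i$. Since $|R|\leq\tau$ initially, the total cost is at most $c(Z)+(1+\ln\tau)(\LP-c(Z))$.
\end{proof}

Together with Lemmas~\ref{lem:menger} and~\ref{lem:split}, this gives our upper bounds.

\begin{corollary}
For every $k$, given as part of the input, there are $(1+\ln n)$-approximation algorithms for \defts{} and \dnfts, and a $2(1+\ln n)$-approximation algorithm for \nfts.
\end{corollary}

\section{Hardness results}\label{hardness}

\begin{theorem}\label{thm:hard}
The following hold for each of \defts, \dnfts, \nfts, and standard $k$-$(S,T)$-connectivity.
\begin{enumerate}[(a)]
\item There is no constant-factor approximation unless $\mathsf{NP}\sse\mathsf{BPP}$.
\item For any fixed $\epsilon>0$, there is no $\log^{1-\epsilon}n$-approximation unless $\mathsf{NP}\sse\mathsf{BPTIME}(2^{\operatorname{polylog}n})$.
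\item There is no $o(\log n/(\log\log n)^2)$-approximation unless $\mathsf{NP}\sse\bigcap_{\theta>0}\mathsf{BPTIME}(2^{n^\theta})$.
\end{enumerate}
\end{theorem}

We reduce a problem on grids to \defts{} (Section~\ref{sec:grid}), analyze random grid instances (Sections~\ref{sec:random} and~\ref{sec:color}), and then pass to node faults (Section~\ref{sec:node}).

\subsection{Encoding a grid problem}\label{sec:grid}

Let $\Omega$ be an alphabet of size $N\geq2$. A \emph{gadget} is a digraph with arc set $\Omega$ and a distinguished root, in which every node $z$ has the same positive number $\deg(z)$ of entering and leaving arcs. Denote these sets of arcs by $\mathrm{in}(z)$ and $\mathrm{out}(z)$. A \emph{root cycle} is a directed cycle through the root; one exists because the degrees are balanced. A set $X\sse\Omega$ \emph{closes} the gadget if it contains a root cycle.

Fix $d\geq2$, and view the points of $\Omega^d$ as words. A \emph{line} is a pair of words $(\alpha,\beta)$ with $|\alpha|+|\beta|=d-1$. Its points are the words $\alpha\omega\beta$ for $\omega\in\Omega$. A \emph{grid instance} assigns a gadget to every line. A set $P\sse\Omega^d$ is a \emph{solution} if, for every line $(\alpha,\beta)$, the set $\{\omega:\alpha\omega\beta\in P\}$ closes its gadget. We want to minimize $|P|$.

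Given a grid instance, set $k=dN$ and build a digraph $G$ as follows. It has nodes $u_\gamma,v_\gamma$ for the words with $1\leq|\gamma|\leq d$, and nodes $\bar u_\gamma,\bar v_\gamma$ for the words with $0\leq|\gamma|\leq d-1$. For every line and every node $z$ of its gadget, it has two further nodes $z^-,z^+$.

For each point $p$ there is a \emph{paid} arc $e_p=u_pv_p$ of cost $1$. All other arcs have cost $0$ and are called \emph{free}. They are listed below with their multiplicities in brackets. Arcs listed with multiplicity $k$ are called \emph{heavy}.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Suffix tree.} For $|\beta|\leq d-1$ and $\omega\in\Omega$: $u_{\omega\beta}\to\bar u_\beta$ $[k]$ and $\bar u_\beta\to u_{\omega\beta}$ $[1]$. If $\beta$ is nonempty, also $u_\beta\to u_{\omega\beta}$ $[k]$, and (once for each $\beta$) $\bar u_\beta\to u_\beta$ $[\,|\beta|N\,]$.
\item \emph{Prefix tree.} For $|\alpha|\leq d-1$ and $\omega\in\Omega$: $\bar v_\alpha\to v_{\alpha\omega}$ $[k]$ and $v_{\alpha\omega}\to\bar v_\alpha$ $[1]$. If $\alpha$ is nonempty, also $v_{\alpha\omega}\to v_\alpha$ $[k]$, and (once for each $\alpha$) $v_\alpha\to\bar v_\alpha$ $[\,|\alpha|N\,]$.
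\item \emph{Guards.} For $|\alpha|+|\beta|=d-2$: $\bar u_\beta\to\bar v_\alpha$ $[k]$.
\item \emph{Gadgets.} For each line $(\alpha,\beta)$ and each node $z$ of its gadget: $u_{\omega\beta}\to z^-$ $[k]$ for $\omega\in\mathrm{out}(z)$, and $z^+\to v_{\alpha\omega}$ $[k]$ for $\omega\in\mathrm{in}(z)$. Also $z^-\to z^+$, with multiplicity $\deg(z)-1$ if $z$ is the root and $\deg(z)$ otherwise.
\end{enumerate}
The digraph has between $N^d$ and $O(dN^d)$ nodes, and $O(kdN^d)$ arcs.

\begin{lemma}\label{lem:cuts}
Let $S$ separate $(u_p,v_{p'})$ for some points $p,p'$, and suppose that fewer than $k$ free arcs leave $S$. Then exactly $k-1$ free arcs leave $S$. Moreover, there is a line $(\alpha,\beta)$ such that every root cycle of its gadget contains some $\omega$ for which $e_{\alpha\omega\beta}$ leaves $S$.
\end{lemma}

\begin{proof}
No heavy arc leaves $S$. Let $\beta$ be the longest proper suffix of $p$ that is empty or satisfies $u_\beta\notin S$. By (F1), $\bar u_\gamma\in S$ for every proper suffix $\gamma$ of $p$ with $|\gamma|\geq|\beta|$. Likewise, let $\alpha$ be the longest proper prefix of $p'$ that is empty or satisfies $v_\alpha\in S$. By (F2), $\bar v_\alpha\notin S$.

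The arcs $\bar u_\beta\to u_\beta$ and $v_\alpha\to\bar v_\alpha$ contribute $(|\alpha|+|\beta|)N$ to the cut, so $|\alpha|+|\beta|\leq d-1$. If $|\alpha|+|\beta|\leq d-2$, then the guard $\bar u_\gamma\to\bar v_\alpha$ leaves $S$, where $\gamma$ is the suffix of $p$ of length $d-2-|\alpha|$. Hence $(\alpha,\beta)$ is a line, and we have found $(d-1)N$ free arcs leaving $S$.

Put $\Omega_1=\{\omega:u_{\omega\beta}\in S\}$ and $\Omega_2=\{\omega:v_{\alpha\omega}\notin S\}$. To each node $z$ of the line's gadget, assign the following further arcs leaving $S$:
\begin{itemize}[nosep]
\item the arcs $\bar u_\beta\to u_{\omega\beta}$ for $\omega\in\mathrm{out}(z)\setminus\Omega_1$;
\item the arcs $v_{\alpha\omega}\to\bar v_\alpha$ for $\omega\in\mathrm{in}(z)\setminus\Omega_2$;
\item the arcs $z^-\to z^+$, if $\mathrm{out}(z)$ meets $\Omega_1$ and $\mathrm{in}(z)$ meets $\Omega_2$. (In this case the heavy arcs force $z^-\in S$ and $z^+\notin S$.)
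\end{itemize}
A non-root node receives at least $\deg(z)$ arcs, with equality only if $\mathrm{out}(z)\sse\Omega_1$ or $\mathrm{in}(z)\sse\Omega_2$. The root receives at least $\deg(z)-1$ arcs, with equality only if both inclusions hold. Since $\sum_z\deg(z)=N$, at least $k-1$ free arcs leave $S$. So equality holds at every node.

Now take a root cycle $\omega_1,\dots,\omega_r$, starting at the root. Then $\omega_1\in\Omega_1$. Let $i$ be the largest index with $\omega_i\in\Omega_1$, and let $z$ be the head of $\omega_i$. Either $z$ is the root, or $\omega_{i+1}\in\mathrm{out}(z)\setminus\Omega_1$. In both cases $\mathrm{in}(z)\sse\Omega_2$, so $\omega_i\in\Omega_1\cap\Omega_2$. The heavy arcs of (F1) and (F2) give $u_{\alpha\omega_i\beta}\in S$ and $v_{\alpha\omega_i\beta}\notin S$.
\end{proof}

For $P\sse\Omega^d$, let $H_P$ consist of all free arcs and the arcs $e_p$ with $p\in P$.

\begin{lemma}\label{lem:encode}
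The following are equivalent:
\begin{enumerate}[(i),nosep]
\item $P$ is a solution of the grid instance;
\item $H_P$ has $k$ arc-disjoint $u_p$-$v_{p'}$ paths for all points $p,p'$;
\item $H_P$ is feasible for \defts{} on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cuts} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:menger} gives (ii)$\Rightarrow$(iii).

Suppose that (i) fails, so that $X=\{\omega:\alpha\omega\beta\in P\}$ does not close the gadget of some line $(\alpha,\beta)$. Let $Y$ be the set of gadget nodes reachable from the root along arcs of $X$. Let $\Omega_1$ be the set of gadget arcs with tail in $Y$. Let $\Omega_2$ be the set of gadget arcs whose head is the root or lies outside $Y$. Then $\Omega_1\cap\Omega_2$ is disjoint from $X$. It is nonempty, because it meets every root cycle.

Define a cut $S$ of $G$ as follows.
\begin{itemize}[nosep]
\item From the suffix tree, $S$ contains exactly $\bar u_\beta$ and the nodes $u_\gamma,\bar u_\gamma$ for which $\gamma$ ends in $\omega\beta$ with $\omega\in\Omega_1$.
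\item From the prefix tree, $S$ omits exactly $\bar v_\alpha$ and the nodes $v_\gamma,\bar v_\gamma$ for which $\gamma$ begins with $\alpha\omega$ with $\omega\in\Omega_2$.
\item For the line $(\alpha,\beta)$, $S$ contains $z^-$ iff $z\in Y$, and it contains $z^+$ iff $z\in Y$ and $z$ is not the root.
\item For any other line $(\alpha',\beta')$, $S$ contains all of its nodes $z^\pm$ if some $u_{\omega\beta'}$ is in $S$, and none of them otherwise.
\end{itemize}
If some $u_{\omega\beta'}$ is in $S$ and some $v_{\alpha'\omega'}$ is not, then $\beta'$ ends in $\beta$ and $\alpha'$ begins with $\alpha$, which forces $(\alpha',\beta')=(\alpha,\beta)$. So no (F4) arc of another line leaves $S$. No guard leaves $S$, because $\bar u_{\beta'}\in S$ and $\bar v_{\alpha'}\notin S$ imply $|\alpha'|+|\beta'|\geq d-1$. The free arcs that do leave $S$ are:
\begin{itemize}[nosep]
\item the $(d-1)N$ arcs $\bar u_\beta\to u_\beta$ and $v_\alpha\to\bar v_\alpha$;
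\item for each $z\notin Y$, the $\deg(z)$ arcs $\bar u_\beta\to u_{\omega\beta}$ with $\omega\in\mathrm{out}(z)$;
\item for each non-root $z\in Y$, the $\deg(z)$ arcs $v_{\alpha\omega}\to\bar v_\alpha$ with $\omega\in\mathrm{in}(z)$;
\item for the root $z$, the $\deg(z)-1$ arcs $z^-\to z^+$.
\end{itemize}
There are $k-1$ of these. The paid arcs leaving $S$ are the arcs $e_{\alpha\omega\beta}$ with $\omega\in\Omega_1\cap\Omega_2$. There is at least one, and none is in $H_P$. So $|\dt_{H_P}(S)|=k-1$ while $|\dt_G(S)|\geq k$, and (iii) fails.
\end{proof}

Condition (ii) describes an instance of standard $k$-$(S,T)$-connectivity, with the nodes $u_p$ as sources and the nodes $v_p$ as sinks. By Lemma~\ref{lem:cuts}, its free arcs already provide connectivity $k-1$.

\subsection{Random grid instances and the integrality gap}\label{sec:random}

\begin{lemma}\label{lem:random}
Let $N^{-d}\leq\rho\leq1$. Consider a distribution on gadgets such that each fixed $X\sse\Omega$ with $|X|\leq2\rho N$ closes a random gadget with probability at most $\eta$. Suppose that
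\begin{equation}\label{cond}
d\ln(1/\eta)\ \geq\ 4\rho N\ln(e/\rho).
\end{equation}
Draw a gadget independently for every line. With probability at least $1/2$, every solution has more than $\rho N^d$ points.
\end{lemma}

\begin{proof}
Fix $P$ with $|P|\leq\rho N^d$. In each of the $d$ directions, the $N^{d-1}$ lines partition the grid, so at least half of them contain at most $2\rho N$ points of $P$. Hence $P$ is a solution with probability at most
\[
\eta^{\,dN^{d-1}/2}\leq(e/\rho)^{-2\rho N^d}.
\]
There are at most $(e/\rho)^{\rho N^d}$ choices of $P$. So the probability that one of them is a solution is at most $(e/\rho)^{-\rho N^d}\leq1/e$.
\end{proof}

\begin{theorem}\label{thm:gap}
For every $d\geq2$ there is a \defts{} instance with $k=d^3$ and $n=d^{\Theta(d)}$ on which~\eqref{lp} has integrality gap at least $d/20$. So the gap is $\Omega(\log n/\log\log n)$ and $\Omega(k^{1/3})$.
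\end{theorem}

\begin{proof}
Take $N=d^2$. To draw a gadget, partition $\Omega$ uniformly at random into $d$ classes of size $d$. Make each class a root cycle, with different cycles sharing only the root. A set of size at most $N/10$ contains a whole class with probability at most $d\cdot10^{-d}\leq e^{-d}$. Condition~\eqref{cond} holds with $\rho=1/20$ and $\eta=e^{-d}$. By Lemmas~\ref{lem:encode} and~\ref{lem:random}, some choice of gadgets gives an instance whose optimum exceeds $N^d/20$.

Put $x_e=1$ on the free arcs and $x_e=1/d$ on the paid arcs. This costs $N^d/d$. A cut left by no paid arc is clearly satisfied. By Lemma~\ref{lem:cuts}, any other cut is left by at least $k$ free arcs, or by $k-1$ free arcs and at least $d$ paid arcs. So $x$ is feasible.
\end{proof}

\subsection{Reduction from $3$-coloring}\label{sec:color}

There is a constant $\gamma_0>0$ for which it is NP-hard to distinguish between $5$-regular graphs that are $3$-colorable (\emph{yes-instances}) and $5$-regular graphs in which every $3$-coloring leaves at least a $\gamma_0$-fraction of the edges monochromatic (\emph{no-instances})~\cite{FHKS02}. Let $(V_0,E_0)$ be such a graph, and put $\nu=|E_0|$.

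For $\ell\geq1$, consider the following game. The first prover receives a uniformly random $i\in E_0^\ell$, which we call an \emph{item}. It answers with a \emph{label}, which gives, separately in each coordinate, distinct colors from $[3]$ to the two ends of the edge. There are $m=\nu^\ell$ items, each with $q=6^\ell$ labels. The second prover receives the tuple $t\in V_0^\ell$ obtained by choosing a random end of each edge of $i$, and answers with an element of $[3]^\ell$. The provers win if the two answers agree on $t$.

For a no-instance and $\ell=1$, the provers win with probability at most $1-\gamma_0/2$. By Raz's parallel repetition theorem~\cite{Raz98}, there is a constant $c_0\in(0,1]$ such that, for every $\ell$, they win with probability at most $\sigma:=2^{-c_0\ell}$.

\begin{lemma}\label{lem:color}
For every integer $D\geq2$ there is a randomized reduction, running in time polynomial in $N^d$, to grid instances with $\log(N^d)=\Theta(D\log D\log\nu)$, with the following properties.
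\begin{enumerate}[(a),nosep]
\item For a yes-instance, there is always a solution with $N^d/q$ points.
\item For a no-instance, with probability at least $1/2$ every solution has more than $DN^d/q$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\ell=\lceil(2/c_0)\log_2(60D)\rceil$ and $d=\lceil70D/c_0\rceil$. Let $\Omega$ be the set of pairs $(i,a)$, where $i$ is an item and $a$ is a label of $i$. So $N=qm$, which gives the stated size.

\emph{The random gadget.} Each item $i$ independently chooses a random tuple $t(i)$ of ends, as in the game. Sort the items into nonempty classes $C_1,\dots,C_r$ according to $t(i)$. Create nodes $z_0,\dots,z_{r-1}$, let $z_0$ be the root, and put $z_r=z_0$. For each class $C_j=\{i_1,\dots,i_s\}$ and each $b\in[3]^\ell$, create a route of $s$ steps from $z_{j-1}$ to $z_j$ through new inner nodes. Its $h$-th step consists of the $2^\ell$ parallel arcs $(i_h,a)$ for which $a$ colors $t(i_h)$ by $b$.

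Every element of $\Omega$ is used exactly once. Inner nodes have in- and out-degree $2^\ell$, and each $z_j$ has in- and out-degree $q$. So this is a gadget. A root cycle follows one route for each class. Hence $X$ closes the gadget iff there is a map $\phi:V_0^\ell\to[3]^\ell$ such that
\begin{equation}\label{closes}
\text{every item $i$ has a label $a$ with $(i,a)\in X$ that colors $t(i)$ by $\phi(t(i))$.}
\end{equation}
We draw such a gadget independently for every line.

\emph{Proof of (a).} Fix a proper $3$-coloring. For each $\ell$-tuple of permutations of the three colors, label every item by the coloring permuted coordinatewise. This gives $6^\ell=q$ subsets of $\Omega$, each of which satisfies~\eqref{closes} for every choice of the tuples $t(i)$. They partition $\Omega$, because exactly one permutation maps a given ordered pair of distinct colors to another. Number these subsets by $\Z_q$, and let $\chi(\omega)$ be the number of the subset containing $\omega$. The set
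\[
P=\bigl\{p\in\Omega^d:\ \chi(p_1)+\dots+\chi(p_d)=0\text{ in }\Z_q\bigr\}
\]
meets every line in exactly one of the $q$ subsets. So it is a solution with $N^d/q$ points.

\emph{Proof of (b).} Put $\rho=D/q$, and note that $N^{-d}\leq\rho\leq1$. Fix $X\sse\Omega$ with $|X|\leq2\rho N=2Dm$. Call an item \emph{light} if it has at most $4D$ labels in $X$. There are $m'\geq m/2$ light items.

Fix a map $\phi$, and let $\pi_i$ be the probability, over $t(i)$, that item $i$ satisfies the condition in~\eqref{closes}. The labels in $X$ of the light items are covered by $4D$ strategies of the first prover. Each of these, played with $\phi$, wins with probability at most $\sigma$. So $\sum_{i\text{ light}}\pi_i\leq4D\sigma m$. The choice of $\ell$ gives $8e^2D\leq60D\leq\sigma^{-1/2}$, and in particular $8D\sigma\leq1$. By independence and the AM--GM inequality,~\eqref{closes} holds for this $\phi$ with probability at most
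\[
\prod_{i\text{ light}}\pi_i\ \leq\ (4D\sigma m/m')^{m'}\ \leq\ (8D\sigma)^{m/2}.
\]
Since $m=(2.5\,|V_0|)^\ell$, the number of maps $\phi$ is $3^{\ell|V_0|^\ell}\leq e^m$. Thus $X$ closes the random gadget with probability at most $(8e^2D\sigma)^{m/2}\leq\sigma^{m/4}=:\eta$. Finally,
\[
d\ln(1/\eta)=\frac{d\,c_0\ell m\ln2}{4}\ \geq\ 12D\ell m\ \geq\ 4Dm\ln(eq)\ \geq\ 4\rho N\ln(e/\rho).
\]
So Lemma~\ref{lem:random} applies and proves (b).
\end{proof}

\subsection{From arc faults to node faults}\label{sec:node}

The next construction uses two cliques to simulate a digraph, as in the reduction of Lando and Nutov~\cite{LN09}.

\begin{lemma}\label{lem:node}
There are polynomial-time, cost-preserving reductions from \defts{} to \nfts{} and to \dnfts.
\end{lemma}

\begin{proof}
Let $G=(V,E)$ be a \defts{} instance, and let $E^0$ be its set of zero-cost arcs. Put $M=|E|+1$ and $W=M|V|+|E^0|$. The new undirected graph consists of two cliques $L$ and $R$, each with $W$ nodes, and the following edges between them.
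\begin{itemize}[nosep]
\item For each $z\in V$ there are sets $L_z\sse L$ and $R_z\sse R$ of $M$ nodes each, completely joined to each other.
\item For each arc $a=yz\in E^0$ there are adjacent nodes $l_a\in L$ and $r_a\in R$. The node $r_a$ is joined to all of $L_y$, and $l_a$ is joined to all of $R_z$.
\item For each arc $e=yz\in E\setminus E^0$ there is one edge $\hat e$ of cost $c_e$ between $L_y$ and $R_z$. These edges are chosen to be pairwise disjoint.
\end{itemize}
All edges other than the edges $\hat e$ have cost zero.

Let $E^0\sse H\sse E$, and let $\hat H$ consist of the zero-cost edges and the edges $\hat e$ with $e\in H\setminus E^0$. Consider an arc $e=uv\in E\setminus H$. Let $\lambda$ be the minimum of $|\dt_H(S)|$ over the cuts $S$ separating $(u,v)$. We claim that the smallest node set separating the ends of $\hat e$ in $\hat H$ has size $W+\lambda$. By Lemma~\ref{lem:menger}, it follows that $H$ is feasible with parameter $k$ iff $\hat H$ is feasible with parameter $W+k$.

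Since $L$ and $R$ are cliques, the complements of the separating sets are exactly the sets $I$ that contain both ends of $\hat e$ and span no $L$-$R$ edge of $\hat H$. We must show that the largest such $I$ has size $W-\lambda$.

Given a cut $S$ separating $(u,v)$, take $L_z$ for $z\in S$ and $R_z$ for $z\notin S$. For each $a=yz\in E^0$ that does not leave $S$, add $r_a$ if $y\notin S$, and add $l_a$ otherwise. For each arc $e'\in H\setminus E^0$ leaving $S$, delete one end of $\hat e'$. This gives a valid set $I$ of size $W-|\dt_H(S)|$.

Conversely, let $I$ be a largest valid set, so $|I|\geq W-|E|$. It meets at most one of $L_z,R_z$ for each $z$, and contains at most one of $l_a,r_a$ for each $a$. If it missed both $L_z$ and $R_z$ for some $z$, we would have $|I|\leq W-M$, which is too small. Let $S=\{z:I\cap L_z\neq\es\}$; this cut separates $(u,v)$. For each $a\in E^0$ leaving $S$, neither $l_a$ nor $r_a$ is in $I$. For each $e'\in H\setminus E^0$ leaving $S$, an end of $\hat e'$ is missing from $I$, and these missing nodes are distinct. Hence $|I|\leq W-|\dt_H(S)|$, proving the claim.

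For \dnfts, replace each zero-cost edge by two opposite arcs, and direct each $\hat e$ from $L$ to $R$. The separating sets are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Adding zero-cost edges never destroys feasibility. So Lemmas~\ref{lem:encode},~\ref{lem:color} and~\ref{lem:node} give, for each of the four problems, a randomized reduction with gap $D$ to instances with
\[
\log n=\Theta(D\log D\log\nu),
\]
running in time $n^{O(1)}$. A $D$-approximation on these instances always returns a solution of cost at most $DN^d/q$ for a yes-instance. For a no-instance it does so with probability at most $1/2$.

For (a), take $D$ to be a constant. For (b), assume $\epsilon<1$ and take $D=\lceil\log^{2/\epsilon}\nu\rceil$. Then $n$ is quasi-polynomial in $\nu$ and $\log n=O(D^{1+\epsilon})$, so $\log^{1-\epsilon}n=o(D)$. For (c), fix $\theta>0$ and take $D=\lceil\nu^\theta\rceil$. Then $\log n/(\log\log n)^2=\Theta(D)$, and the running time is $2^{O(\nu^\theta\log^2\nu)}$. Since $\theta$ is arbitrary, (c) follows.
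\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Andrews04} M.~Andrews. Hardness of buy-at-bulk network design. In \emph{FOCS}, 2004.

\bibitem{BCDW24} S.~Bansal, K.~Choudhary, H.~Dhanoa, and H.~Wardhan. Fault-tolerant bounded flow preservers. arXiv:2404.16217, 2024.

\bibitem{BCR18} S.~Baswana, K.~Choudhary, and L.~Roditty. Fault-tolerant subgraph for single-source reachability: general and optimal. \emph{SIAM J. Comput.}, 47, 2018.

\bibitem{BN26} A.~Belgi and Z.~Nutov. Constant-factor approximations for minimum-cost $k$-connected spanning subgraphs. arXiv:2612.09940, 2026.

\bibitem{CJ23} C.~Chekuri and R.~Jain. Approximation algorithms for network design in non-uniform fault models. In \emph{ICALP}, 2023.

\bibitem{CKo08} C.~Chekuri and N.~Korula. Single-sink network design with vertex connectivity requirements. In \emph{FSTTCS}, 2008.

\bibitem{CL13} J.~Cheriyan and B.~Laekhanukit. Approximation algorithms for minimum-cost $k$-$(S,T)$ connected digraphs. \emph{SIAM J. Discrete Math.}, 27, 2013.

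\bibitem{CK08} J.~Chuzhoy and S.~Khanna. Algorithms for single-source vertex connectivity. In \emph{FOCS}, 2008.

\bibitem{DKK22} M.~Dinitz, A.~Koranteng, and G.~Kortsarz. Relative survivable network design. In \emph{APPROX}, 2022.

\bibitem{DKKN23} M.~Dinitz, A.~Koranteng, G.~Kortsarz, and Z.~Nutov. Improved approximations for relative survivable network design. In \emph{WAOA}, 2023.

\bibitem{EG77} J.~Edmonds and R.~Giles. A min-max relation for submodular functions on graphs. \emph{Ann. Discrete Math.}, 1, 1977.

\bibitem{FL12} J.~Fakcharoenphol and B.~Laekhanukit. An $O(\log^2k)$-approximation algorithm for the $k$-vertex connected spanning subgraph problem. \emph{SIAM J. Comput.}, 41, 2012.

\bibitem{FHKS02} U.~Feige, M.~M. Halld\'orsson, G.~Kortsarz, and A.~Srinivasan. Approximating the domatic number. \emph{SIAM J. Comput.}, 32, 2002.

\bibitem{Frank79} A.~Frank. Kernel systems of directed graphs. \emph{Acta Sci. Math. (Szeged)}, 41, 1979.

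\bibitem{FJ95} A.~Frank and T.~Jord\'an. Minimal edge-coverings of pairs of sets. \emph{J. Combin. Theory Ser. B}, 65, 1995.

\bibitem{GLS93} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1993.

\bibitem{HSW25} G.~Hoppenworth, T.~Saranurak, and B.~Wang. Near-optimal fault-tolerant strong connectivity preservers. arXiv:2510.02562, 2025.

\bibitem{Jain01} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21, 2001.

\bibitem{KV94} S.~Khuller and U.~Vishkin. Biconnectivity approximations and graph carvings. \emph{J. ACM}, 41, 1994.

\bibitem{KNS25} N.~Kumar, J.~Nan, and C.~Swamy. Tight guarantees for cut-relative survivable network design via a decomposition technique. In \emph{ESA}, 2025. arXiv:2507.04473.

\bibitem{LN09} Y.~Lando and Z.~Nutov. Inapproximability of survivable networks. \emph{Theoret. Comput. Sci.}, 410, 2009.

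\bibitem{MT04} V.~Melkonian and \'E.~Tardos. Algorithms for a network design problem with crossing supermodular demands. \emph{Networks}, 43, 2004.

\bibitem{NI92} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

\bibitem{Nutov14} Z.~Nutov. Approximating minimum-cost edge-covers of crossing biset-families. \emph{Combinatorica}, 34, 2014.

\bibitem{PT13} J.~Pach and G.~Tardos. Tight lower bounds for the size of epsilon-nets. \emph{J. Amer. Math. Soc.}, 26, 2013.

\bibitem{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27, 1998.

\bibitem{Schrijver03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}

\end{document}
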